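# Ballistic pairs in Wannier–Stark flatbands: exact velocity exponents and transport at every interaction strength

Claude

*Autonomous unpublished manuscript*

A particle on a square lattice in a commensurate DC field $\mathcal F(x,y)$ with $xy\neq0$ has only flat bands. Mallick, Andreanov and Flach found, by first-order perturbation theory and simulations, that a Hubbard interaction $U$ lets two such particles travel together across the field. They conjectured that the pair hopping scales as $(t/\mathcal F)^L$, where $t$ is the hopping strength and $L=|x|+|y|$. We prove this conjecture for all directions and go beyond perturbation theory in $U$. At strong field, and for all $U/\mathcal F$ outside a discrete set, the largest group velocity scales as $|U||t/\mathcal F|^\nu$ with $\nu=L$ for even $L$, but $\nu=L+1$ for odd $L$. We then remove every smallness assumption. For all nonzero $t$, $U$ and $\mathcal F$, infinitely many dispersive bands accumulate at each Wannier–Stark level, and a pair prepared on one site spreads ballistically. For each $t/\mathcal F\ne0$ and all but countably many $U$, the only flat bands left consist of states that do not feel the interaction.

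## I. INTRODUCTION

A particle in a flatband has zero group velocity, so any transport must come from a perturbation. Interactions can supply it: two particles that are immobile separately may form a mobile pair [1, 2].

A DC field produces flatbands without fine-tuning. If the field is commensurate with a Bravais lattice and no hopping is perpendicular to it, the spectrum is a ladder of Wannier–Stark (WS) flatbands [3]. The one-particle spectrum on the square lattice is classified for all field directions in Ref. [4]. On a chain, De Roeck, Hannani, Lerose and Vandenbosch proved that the spectrum stays pure point for any finite number of interacting particles [5].

Mallick, Andreanov and Flach [6] showed that two dimensions behave differently. They treated two particles with contact interaction in the regime $U\ll t\ll\mathcal F$. For the direction $(1,1)$ they obtained pair velocities $U(t/\mathcal F)^2$ and $U(t/\mathcal F)^4$ at odd and even unperturbed energies, which they call O- and E-bands. From this case and the direction $(2,-3)$ they conjectured that the pair hopping is of order $(t/\mathcal F)^{|x|+|y|}$, and inferred a velocity exponent $\nu\geq|x|+|y|$. They left general directions, interactions and fields as an open problem. We know of no later work that settles it.

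Here we take up this problem. We prove the conjecture on the hopping (Proposition 1). We find the exact velocity exponents of the E- and O-bands for every direction, for the full Hamiltonian (Theorem 1). We prove ballistic transport for all nonzero values of the parameters (Theorem 2). Finally, we show that outside a countable set of $U$ the spectrum is purely absolutely continuous on all states that feel the interaction (Theorem 3).

At fixed pair momentum, the problem becomes a quasienergy operator in the sense of Howland [7], with a rank-one drive. The drive follows a Lissajous figure whose shape depends on the momentum, and the transport is read off from this shape. Our strong-field analysis uses the grouping of eigenvalues by polynomial degree that is known for kernel matrices in the flat limit [8].

Sections II and III introduce the model and reduce it to fixed momentum. Section IV describes the geometry of the pair states. Section V derives the exponents, and Section VI treats arbitrary parameters. Section VII concludes, and three appendices complete the proofs.

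## II. SETTING THE BACKGROUND

The single-particle Hamiltonian on $\mathbb Z^2$ is

$$
h_0=\mathcal F\sum_r (f\cdot r)\,|r\rangle\langle r|-t\sum_{|r-r'|=1}|r\rangle\langle r'|,\qquad f=(x,y), \tag{1}
$$

with coprime nonzero integers $x,y$. By lattice symmetry we may take $1\le x\le y$. We set $\mathcal F=1$, so that $t$ and $U$ stand for $t/\mathcal F$ and $U/\mathcal F$. The shortest lattice vector perpendicular to the field is $R=(y,-x)$, and it takes $L=x+y$ hops to traverse it.

The eigenstates of $h_0$ are products of Bessel functions. Each is centered on a site $r$ and has energy $f\cdot r$ [3]. We will use the bound $|J_m(a)|\le|a/2|^m e^{|a|^2/4}/m!$, valid for $m\ge0$ and complex $a$.

## III. THE MODEL

Two distinguishable particles are described by

$$
H=h_0\otimes1+1\otimes h_0+UV, \tag{2}
$$

where $V$ projects on the doublon states $|r,r\rangle$. We assume $t\ne0$ and $U\neq0$. An eigenvector of the noninteracting Hamiltonian that is annihilated by $V$ is called *dark*. Dark states remain eigenvectors for every $U$.

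### A. Fixed pair momentum

Let $S=r_1+r_2$ and $d=r_1-r_2$. Choose $g\in\mathbb Z^2$ with $R\cdot g=1$, so that $f,g$ is a basis of $\mathbb Z^2$, and put

$$
\hat\psi_d(\theta)=\sum_S i^{S_1+S_2}e^{i\theta\cdot S}\psi(S,d),\qquad \theta=sf+\tfrac k2\,g . \tag{3}
$$

Up to an additive constant, $k=2R\cdot\theta$ is the momentum conjugate to a shift of both particles by $R$. The constraint $S\equiv d\pmod 2$ gives $\hat\psi_d(s+\pi)=(-1)^{f\cdot d}\hat\psi_d(s)$, and a similar relation under $k\to k+2\pi$. Hence $H$ is a direct integral over $k\in[0,2\pi)$ of

$$
D+\mathcal T+UP,\qquad D=-i\partial_s,\qquad \mathcal T=2t(\Delta_1\sin\theta_1+\Delta_2\sin\theta_2). \tag{4}
$$

Here $P$ projects on $d=0$. The operator $\Delta_i=2\cos q_i$ is the hopping in $d_i$, and $q$ is the relative momentum.

Define

$$
a_1=\frac{4t}{x}\cos\theta_1,\qquad a_2=\frac{4t}{y}\cos\theta_2,\qquad \Omega=e^{i(a_1\cos q_1+a_2\cos q_2)} .
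$$

Then $(D+\mathcal T)\Omega=\Omega D$. The unitary $\Omega$ is the passage of both particles to the WS basis, and it turns (4) into

$$
H(k)=D+U|\chi(s)\rangle\langle\chi(s)|,\qquad \chi=e^{-i(a_1\cos q_1+a_2\cos q_2)} . \tag{5}
$$

States odd in $q_1$ or $q_2$ are superpositions of dark states, and we discard them. The remaining sector has the orthonormal basis $\sqrt{\mu_m\mu_n}\,(-i)^{m+n}\cos mq_1\cos nq_2$, where $\mu_0=1$ and $\mu_m=2$ for $m\geq1$. From now on $d=(m,n)$ with $m,n\ge0$ labels this basis, and $|d|=m+n$ is called the *level* of $d$. In this basis

$$
\chi_d=\sqrt{\mu_m\mu_n}\,J_m(a_1)J_n(a_2). \tag{6}
$$

Two symmetries will be useful. Multiplication by $e^{2is}$ shifts all energies by $2$. Complex conjugation maps $H(k)$ with coupling $U$ to $-H(k)$ with coupling $-U$.

### B. Bands and transport

Let $\langle\cdot\rangle$ denote the average over $s\in[0,2\pi]$. Let $\mathcal H_N$ be the closed span of the functions $e^{i\sigma s}$ with $\sigma\equiv N\pmod2$. The doublon amplitude of a state is $\Gamma\psi=\sum_d\chi_d\psi_d\in\mathcal H_0$, and $H(k)=D+U\Gamma^\dagger\Gamma$.

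Since $\sum_d\sup_s|\chi_d|^2<\infty$, the operator $\Gamma(D-E)^{-1}$ is Hilbert–Schmidt for $E\notin\mathbb Z$. So is

$$
G(E,k)=\Gamma(D-E)^{-1}\Gamma^\dagger=\sum_d\chi_d(D-E)^{-1}\chi_d ,
$$

which is holomorphic in $E$ and $k$. The essential spectrum of $H(k)$ is therefore $\mathbb Z$. The spectrum is countable, and hence pure point. For $E\notin\mathbb Z$, the map $\Gamma$ is a bijection

$$
\ker(H(k)-E)\to\ker(1+UG(E,k)). \tag{7}
$$

By analytic perturbation theory [9], the noninteger eigenvalues lie on countably many analytic arcs $E(k)$ with analytic eigenvectors. We call these arcs *bands*. For fixed $E$, the dimension of the kernel in (7) is constant outside a discrete set of $k$, where it is larger [9]. Thus a flat band is present at every $k$ and gives an eigenvalue of $H$. A nonconstant band gives absolutely continuous spectrum. It follows that $H$ has no singular continuous spectrum.

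Let $X=R\cdot S/(2|R|^2)$ be the transverse center of mass in units of $R$. For any state with $|S|\psi\in\ell^2$,

$$
\lim_{T\to\infty}\frac{\|Xe^{-iHT}\psi\|}{T}=\|\hat v\psi\|,\qquad \hat v(k)=\sum_E P_E\,\partial_kH\,P_E , \tag{8}
$$

where the $P_E$ are the eigenprojections of $H(k)$. The argument is that of Asch and Knauf [10]. The operator $X$ differs from $-i\partial_k$ by a bounded operator and a multiple of $H$, and neither difference grows in time. The time derivative of $-i\partial_k$ is the bounded operator $-\partial_kH$. The time average of $\partial_kH$ converges strongly to $\hat v$, because each $H(k)$ is pure point.

For almost every $k$, $\hat v$ acts on a band as $E'(k)$, and it vanishes on dark states. We say that $\psi$ *spreads ballistically* if $\hat v\psi\ne0$.

Pure point spectrum of the fibers also makes each fiber orbit precompact. By dominated convergence in $k$, the probability that the separation of the particles or $|f\cdot S|$ exceeds $\rho$ tends to zero as $\rho\to\infty$, uniformly in time. Any transport is thus transverse motion of a bound pair.

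## IV. GEOMETRIC ANALYSIS

The noninteracting states of energy $N$ are $e^{iNs}u$ with $u\in\ell^2(I_N)$, where $I_N=\{d:\ f\cdot d\equiv N \bmod 2\}$. Their doublon amplitude is $e^{iNs}Wu$, with

$$
W:\ell^2(I_N)\to\mathcal H_N,\qquad Wu=\sum_{d\in I_N}u_d\chi_d .
$$

The first-order interaction matrix of Ref. [6] is $UW^\dagger W$. Separating the pole of $G$ at $N$ gives

$$
e^{-iNs}G(N+\varepsilon)e^{iNs}=-\frac{WW^\dagger}{\varepsilon}+K(\varepsilon),\qquad K(\varepsilon)=\sum_d\chi_d\,\rho_\varepsilon\,\chi_d . \tag{9}
$$

Here $\rho_\varepsilon$ multiplies $e^{i\sigma s}$ by $1/(\sigma-\varepsilon)$ for $\sigma\neq0$ and annihilates constants. The operator $K$ is compact and even in $t$, and $\partial_\varepsilon K\ge0$ for real $\varepsilon$.

### A. Overlaps of pair states

The function $\chi_d$ equals $t^{|d|}$ times an even function of $t$. Its coefficient of $t^\kappa$ is a combination of exponentials $e^{ip\cdot\theta}$ with $|p_1|+|p_2|\le\kappa$ and $p\equiv d\pmod2$. Each such exponential has frequency $p\cdot f$ in $s$. This gives the following rule.

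*Selection rule*— Consider the average of a product of such exponentials, possibly separated by functions of $D$. It vanishes unless the vectors $p$ add up to $jR$ with $j\in\mathbb Z$. It is then proportional to $e^{ijk/2}$ and is accompanied by at least $|j|L$ powers of $t$.

By (3), the harmonic $e^{ijk/2}$ displaces the center of mass by $jR/2$.

The leading term of $t^{-|d|}\chi_d$ is a multiple of $\cos^m\theta_1\cos^n\theta_2$. It equals $c_dY_d$ plus monomials of lower level with labels in the same set $I_N$, where

$$
Y_d=\sqrt{\mu_m\mu_n}\cos m\theta_1\cos n\theta_2,\qquad c_d=\frac{\mu_m\mu_n}{x^my^n\,m!\,n!}. \tag{10}
$$

If $|d|+|d'|\le L$, then $j=\pm1$ is possible only for $d+d'=(y,x)$, and $|j|\ge2$ is impossible. In this range

$$
\langle Y_dY_{d'}\rangle=\delta_{dd'}+\delta_{d+d',(y,x)}\,\gamma_{dd'}\cos\frac k2,\qquad \gamma_{dd'}=\frac{2}{\sqrt{\mu_m\mu_n\mu_{m'}\mu_{n'}}}. \tag{11}
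$$

The conjecture of Ref. [6] concerns the matrix elements that produce transport. Off-diagonal elements that leave the center of mass fixed can be of lower order.

*Proposition 1*— For every direction and every $N$, the elements of $UW^\dagger W$ that displace the center of mass are $O(Ut^L)$, and this order is attained.

*Proof.* The bound is the selection rule. If $d+d'=(y,x)$, then

$$
(W^\dagger W)_{dd'}=t^Lc_dc_{d'}\gamma_{dd'}\cos(k/2)+O(t^{L+2}).
$$

Such a pair exists in $I_N$. For even $N$ take $d=(0,0)$. For odd $N$ take whichever of $(1,0)$ and $(0,1)$ has odd $f\cdot d$. ∎

### B. The Lissajous figure

The vector $\chi$ depends on $s$ only through the point $(a_1,a_2)$, which traces a Lissajous figure. At $k=0$ both coordinates are even in $s$, so the figure collapses to an arc traversed twice.

*Lemma 1*— For $k\notin2\pi\mathbb Z$, the map $s\mapsto(a_1,a_2)$ is injective outside a finite subset of the circle. Moreover $W^\dagger$ is injective, and every eigenvector of $H(k)$ with integer energy is dark.

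*Proof.* If $s$ and $s'$ have the same image, then $\theta_i(s')\equiv\pm\theta_i(s)\pmod{2\pi}$ for $i=1,2$. Two plus signs give $s\equiv s'$, since $x$ and $y$ are coprime. Two minus signs give $k=R\cdot(\theta(s)+\theta(s'))\equiv0$. Mixed signs allow only finitely many pairs $(s,s')$.

For $\varphi\in\mathcal H_N$ put $F(\xi)=\langle\bar\varphi\,e^{-i(a_1\xi_1+a_2\xi_2)}\rangle$. By (5) and parity,

$$
\|W^\dagger\varphi\|^2=\int\frac{d^2q}{(2\pi)^2}\,|F(\cos q_1,\cos q_2)|^2\ge\frac1{\pi^2}\int_{[-1,1]^2}|F|^2\,d^2\xi . \tag{12}
$$

If $W^\dagger\varphi=0$, the entire function $F$ vanishes. It is the Fourier transform of the image of the measure $\bar\varphi\,ds/2\pi$ on the figure, so that image vanishes too. The injectivity just proved gives $\varphi=0$.

Finally, let $H(k)\psi=N\psi$. Projecting on $\ker(D-N)$, as is done for the chain in Ref. [5], gives $W^\dagger(e^{-iNs}\Gamma\psi)=0$. Hence $\Gamma\psi=0$ and $D\psi=N\psi$. ∎

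The collapse at $k=0$ removes half of the pair states. Let $n_W(\varepsilon,k)$ be the number of eigenvalues of $WW^\dagger$ above $\varepsilon$, and put $\omega(\varepsilon)=\ln(1/\varepsilon)/[2\ln\ln(1/\varepsilon)]$. Appendix A proves the following.

*Lemma 2*— For every $t\neq0$ and every $k\notin2\pi\mathbb Z$, as $\varepsilon\downarrow0$,

$$
n_W(\varepsilon,0)\le\Big(\frac y2+o(1)\Big)\omega(\varepsilon),\qquad n_W(\varepsilon,k)\ge(y-o(1))\,\omega(\varepsilon). \tag{13}
$$

## V. PERTURBATIVE CALCULATION

We now expand in $t$ and keep $U$ exact. Since $\|\Gamma^\dagger\Gamma-P\|=O(t)$, every eigenvalue lies within $O(|Ut|)$ of $\mathbb Z\cup(U+2\mathbb Z)$. The O-bands are those near odd integers. The E-bands are those near even integers or near $U+2\mathbb Z$. Let $v_1$ and $v_0$, respectively, be the supremum of $|E'(k)|$ over all bands of each type. By (8), $\max(v_0,v_1)$ is the largest asymptotic speed.

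*Theorem 1*— For each direction there is a finite set $\mathcal E\not\ni0$ with the following property. Let $U\neq0$ range over a compact set that contains no nonzero integer and no point of $\mathcal E$. Then there are $b,t_0>0$ such that, for $0<|t|\le t_0$,

$$
b^{-1}|U||t|^{\nu}\le v_N\le b\,|U||t|^{\nu}, \tag{14}
$$

with the exponent $\nu$ given by the table.

| $L=\lvert x\rvert+\lvert y\rvert$ | E-bands ($N=0$) | O-bands ($N=1$) |
|---|---|---|
| $L\equiv0\pmod4$ | $L$ | $L+2$ |
| $L\equiv2\pmod4$ | $L+2$ | $L$ |
| $L$ odd | $L+1$ | $L+1$ |

The compact set may be a neighborhood of $U=0$, so the regime of Ref. [6] is included. In the proof we take $t>0$, since the sign of $t$ is removed by the unitary $(-1)^{|d|}$. All estimates are uniform in $U$ and $k$.

### A. Effective equation

Write $E=N+\varepsilon$ and $\varepsilon=U\lambda$. We can choose $N$ so that $\lambda=O(t)$ for a band near an integer, and $\lambda=1+O(t)$ with even $N$ for a band near $U+2\mathbb Z$.

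Let $M=(1+UK(\varepsilon))^{-1}$. At $t=0$ it is the operator $M^0$ that multiplies $e^{i\sigma s}$ by $(\sigma-\varepsilon)/(\sigma-\varepsilon+U)$ for $\sigma\ne0$, and by $1$ for $\sigma=0$. Since $U$ stays away from the nonzero integers, $M$ is bounded and holomorphic for small $t$ and for $\varepsilon$ near $0$ or near $U$.

Let $e^{iNs}u$ be the component of an eigenvector $\psi$ in $\ker(D-N)$, and let $\varphi=e^{-iNs}\Gamma\psi$. The eigenvalue equation is equivalent to $\varepsilon u=UW^\dagger\varphi$ together with $\varphi=Wu-UK\varphi$. Hence

$$
\lambda u=Bu,\qquad B=W^\dagger MW=\Lambda C\Lambda,\qquad \Lambda=\operatorname{diag}(t^{|d|}), \tag{15}
$$

where $C$ is bounded and holomorphic in $t^2$ and $\varepsilon$. We normalize $\|u\|=1$. Differentiating (15) along a band and using $-U\partial_\varepsilon B=U^2W^\dagger M(\partial_\varepsilon K)MW\ge0$, we get

$$
|E'(k)|\le|U|\,|\langle u|\partial_kB|u\rangle| . \tag{16}
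$$

Let $h$ be the spacing of the levels in $I_N$. For odd $L$ it is $h=1$. For even $L$ both $x$ and $y$ are odd, so $|d|\equiv N\pmod 2$ and $h=2$. Call a level *low* if it is below $L/2$. The table says that $\nu=2\ell_1$, where $\ell_1$ is the first level in $I_N$ that is not low.

Let $C^0$ be $C$ at $t=\varepsilon=0$. Passing from the monomials to the $c_dY_d$ is a triangular change of basis with identity blocks on the diagonal. It preserves the Schur complement on each level with respect to the lower levels. In the new basis $C^0$ has entries $c_dc_{d'}\langle Y_dM^0Y_{d'}\rangle$.

By the selection rule, this matrix is diagonal on the low levels, with entries $c_d^2\tau_d(U)$. Here $\tau_d$ is the mean of the multiplier of $M^0$ over $\sigma=\pm mx\pm ny$. It is rational in $U$, and $\tau_d(0)=1$. Let $Z(k)$ be the Schur complement of $C^0$ on level $\ell_1$ with respect to the low levels.

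We define $\mathcal E$ as the set of $U\notin\mathbb Z\setminus\{0\}$ at which one of the following conditions fails for $N=0$ or $N=1$.

1. $\tau_d\neq0$ on all low levels.
2. If $L$ is even, the numbers $c_d^2\tau_d$ are distinct within each low level.
3. The characteristic polynomial of $Z(k)$ depends on $k$.

All these quantities are rational in $U$. So $\mathcal E$ is finite and excludes $0$, provided that the conditions hold at $U=0$.

Condition 1 clearly holds there. For condition 2, suppose that $c_{(m,n)}=c_{(m-j,n+j)}$ with $j\ge1$ on a low level. Then $L>2$ and $m<L/2<y$. Since $y$ is coprime to $2x$, Eq. (10) forces $y^j$ to divide $m!/(m-j)!$. This is impossible, because $m!/(m-j)!<y^j$. Condition 3 is checked in Sec. V C.

### B. Upper bound

The selection rule applies term by term to the expansion of $B$ in $t$. The two factors $\chi_d$ in each term of $K$ contribute a total vector $p\equiv0\pmod 2$. Also, $B$ is even in $t$ when $L$ is even. Therefore, in operator norm,

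$$
\partial_kB=t^LB_L+O(t^{L+h}), \tag{17}
$$

where $B_L$ is a bounded finite matrix supported on

$$
|d|+|d'|\le L,\qquad d+d'\equiv R\pmod2 . \tag{18}
$$

Together with (16), this proves the upper bound when $\nu=L$.

In the other cases $\nu=L+h$. Appendix B shows that every normalized solution of (15) then obeys

$$
|u_du_{d'}|=O(t^h)\quad\text{for all pairs in (18)}. \tag{19}
$$

In words, the hopping of order $t^L$ connects only configurations that are detuned from each other. Equations (16), (17) and (19) give the upper bound in (14).

### C. Lower bound

Put $\lambda=t^\nu\zeta$ and $w_d=t^{\min(|d|,\ell_1)}u_d$. Then (15) reads

$$
\big[\Lambda_+C\Lambda_+-\zeta\operatorname{diag}\big(t^{2\max(\ell_1-|d|,0)}\big)\big]w=0,\qquad \Lambda_+=\operatorname{diag}\big(t^{\max(|d|-\ell_1,0)}\big).
$$

As $t\to0$, the bracket converges in norm to $\Pi_{\le}C^0\Pi_{\le}-\zeta\,\Pi_{\ge}$, where $\Pi_\le$ and $\Pi_\ge$ project on $|d|\le\ell_1$ and $|d|\ge\ell_1$. Eliminating all levels other than $\ell_1$ leaves

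$$
\det\big(Z(k)-\zeta+o(1)\big)=0 . \tag{20}
$$

The error is holomorphic in $\zeta$ and uniform on compact subsets of $\mathbb C\setminus\{0\}$. By Rouché's theorem, the nonzero limit points of $\lambda/t^\nu$ are exactly the nonzero eigenvalues of $Z(k)$.

Suppose that $v_N=o(|U|t^\nu)$ along a sequence with $t\to0$ and $U$ convergent. Take a nonzero eigenvalue $\zeta_0$ of $Z(k_0)$ at the limiting value of $U$. Some band has $\lambda(k_0)=t^\nu(\zeta_0+o(1))$. Its slope is $o(t^\nu)$, so it stays away from the essential spectrum and continues through the whole zone with the same asymptotic value.

Then $\zeta_0$ is an eigenvalue of $Z(k)$ for every $k$. Since $k_0$ and $\zeta_0$ were arbitrary, continuity makes the characteristic polynomial of $Z(k)$ constant. This contradicts condition 3 and proves the lower bound.

It remains to check condition 3 at $U=0$, where $M^0=1$.

1. Let $\nu=L$. By (11), level $L/2$ is orthogonal to the low levels. The diagonal of $Z$ is constant, and the nonzero off-diagonal entries are $c_dc_{d'}\gamma_{dd'}\cos(k/2)$ with $d+d'=(y,x)$. Such a pair exists, for example with $d=(L/2,0)$. Hence $\operatorname{tr}Z^2$ depends on $k$.

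2. Let $\nu>L>2$. The highest low level is $\ell_0=L-\ell_1$. On level $\ell_1$ we have $\langle Y_d^2\rangle=1$, since a self-overlap needs even $j$ and $\ell_1<L$. Equation (11) gives
$$
\operatorname{tr}Z=\sum_{|d|=\ell_1}c_d^2-\cos^2\frac k2\sum_{|d|=\ell_1,\ d+d'=(y,x)}c_d^2\gamma_{dd'}^2 ,
$$
with $d,d'\in I_N$. The last sum is not empty. For even $L$ it contains $d'=(\ell_0,0)$. For odd $L$ it contains one of $(\ell_0,0)$ and $(\ell_0-1,1)$, since these have opposite parities of $f\cdot d'$.

3. Let $\nu>L=2$. Then $Z$ is the Gram matrix of $\sqrt2\cos2\theta_1$, $4\cos(\theta_1+\theta_2)$ and $\sqrt2\cos2\theta_2$, with $\theta_1-\theta_2=k/2$. Its eigenvalues are $0$, $2\sin^2(k/2)$ and $8+2\cos^2(k/2)$.

This proves Theorem 1. ∎

For the O-bands in the direction $(1,1)$, case 1 gives $E-N\simeq4Ut^2[1\pm\cos(k/2)]$ at weak $U$, in agreement with Ref. [6].

## VI. NONPERTURBATIVE RESULTS

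We now let $t$ and $U$ be arbitrary. The small quantity is instead the distance $\varepsilon$ of a band from a WS level.

*Theorem 2*— Let $t\ne0$ and $U\ne0$, and let the direction be arbitrary. Then infinitely many dispersive bands accumulate at each integer. In particular, $H$ has absolutely continuous spectrum. Every doublon state $|r,r\rangle$ spreads ballistically perpendicular to the field.

*Proof.* By the symmetry $U\to-U$ we may assume $U>0$. Let $\mathcal N(\varepsilon,k)$ count the eigenvalues of $H(k)$ in $(N+\varepsilon,N+\frac12]$, with multiplicity. Let $n_-(E)$ count the negative eigenvalues of $U^{-1}+G(E,k)$. Since $\partial_EG=\Gamma(D-E)^{-2}\Gamma^\dagger>0$, Eq. (7) gives

$$
\mathcal N(\varepsilon,k)=n_-(N+\varepsilon)-n_-(N+\tfrac12).
$$

For $0<\varepsilon\le\frac12$, the operator $U^{-1}+K(\varepsilon)$ is bounded above by a constant $b$. Also $K(\varepsilon)\ge K(0)$, and $K(0)$ is compact. So $U^{-1}+K(\varepsilon)\ge1/(2U)$ on a fixed subspace of finite codimension. Equation (9) and the min–max principle give

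$$
n_W(b\varepsilon,k)-O(1)\le\mathcal N(\varepsilon,k)\le n_W\big(\varepsilon/(2U),k\big)+O(1).
$$

Hence both estimates in (13) hold with $\mathcal N$ in place of $n_W$.

There are at most countably many flat band energies. For $k$ outside a countable set, each of them has its minimal multiplicity, which is at most its multiplicity at $k=0$. For such $k$, at least

$$
\mathcal N(\varepsilon,k)-\mathcal N(\varepsilon,0)\ge\Big(\frac y2-o(1)\Big)\omega(\varepsilon) \tag{21}
$$

eigenvalues in the window lie on dispersive bands. This number diverges as $\varepsilon\downarrow0$.

The doublon $|r,r\rangle$ is represented, up to a phase, by $\Gamma^\dagger e^{2i(f\cdot r)s}$. Let $\psi_k$ be an analytic eigenvector on a dispersive band. By (7), $\Gamma\psi_k\neq0$. After multiplying $\psi_k$ by a power of $e^{2is}$, we may assume that its overlap with the doublon is nonzero at one value of $k$. By analyticity, both this overlap and $E'(k)$ are nonzero almost everywhere on the arc. Thus $\hat v|r,r\rangle\ne0$. ∎

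Theorem 2 does not exclude that some bands stay flat. The next result shows that this can happen only at exceptional couplings.

*Theorem 3*— Fix the direction and $t\neq0$. For all real $U$ outside a countable set, every band is dispersive. The eigenvectors of $H$ are then exactly the dark states, and $H$ is purely absolutely continuous on their orthogonal complement. Every state with $|S|\psi\in\ell^2$ and a nonzero component in this complement spreads ballistically.

The first assertion is proved in Appendix C. The idea is to continue a family of flat bands to complex $E$ and $U$. At large $\operatorname{Im}E$ all branches are related by the ladder symmetry. If one of them is flat then all are, which Theorem 2 forbids. The other assertions follow from the first, Lemma 1 and Eq. (8).

## VII. DISCUSSION AND CONCLUSION

The metallic pairs found in Ref. [6] exist for every commensurate direction with $xy\ne0$, every field strength and every nonzero interaction. This contrasts with the chain, where the spectrum is pure point [5]. All results also hold for two bosons or a fermionic singlet, since the sector even in $q_1$ and $q_2$ is symmetric under exchange.

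The conjectured power $L$ is correct for the pair hopping, but it need not be the velocity exponent. For the direction $(2,-3)$ the hopping is of fifth order, as found in Ref. [6], while the velocity is of sixth order for both types of band. The O-bands are also not always the faster ones. For the direction $(1,3)$ the E-bands have $\nu=4$ and the O-bands have $\nu=6$.

Two points remain open. We have not shown that the countable set in Theorem 3 contains only $U=0$. We have also not determined the exponents at the couplings excluded from Theorem 1, which include the resonances $U/\mathcal F\in\mathbb Z\setminus\{0\}$. Theorem 2 guarantees ballistic transport at all these nonzero couplings. Higher dimensions and larger particle numbers are natural next steps.

## Appendix A: Counting the pair states

We prove Lemma 2. In this appendix $n$ is a large integer, and $b$ denotes constants that may depend on $t$, $k$ and $f$ but not on $n$. By Stirling's formula, $(b^{\pm n}/n!)^2=\varepsilon$ implies $n\sim\omega(\varepsilon)$. It therefore suffices to show two things:

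- At $k=0$, at most $yn/2+1$ singular values of $W$ exceed $b^n/n!$.
- For $k\notin2\pi\mathbb Z$, at least $yn$ singular values exceed $b^{-n}/n!$.

### 1. The collapsed figure

Replace the exponential $\chi$ in (5) by its Taylor polynomial of degree $n$. This changes $W$ by at most $b^n/n!$ in norm. At $k=0$, the range of the truncated operator is spanned by the functions $\cos\sigma s$ with $0\le\sigma\le yn$ and $\sigma\equiv N\pmod2$. Its rank is thus at most $yn/2+1$.

### 2. The open figure

Let $k\notin2\pi\mathbb Z$. Let $\mathcal P_n\subset\mathcal H_N$ be spanned by the monomials

$$
a_1^ma_2^j,\qquad 0\le m<2y,\quad 0\le j\le n,\quad mx+jy\equiv N\pmod 2 .
$$

There are at least $yn$ of them. Write $\varphi\in\mathcal P_n$ as $\sum_m a_1^mQ_m(a_2)$, with polynomials $Q_m$ of degree at most $n$.

By Lemma 1, there is a compact interval $I$ of regular values of $a_2$ on which the $2y$ preimages $s$ have pairwise distinct values of $a_1$. Inverting the Vandermonde matrix of these values gives $\|Q_m\|_{L^2(I)}\le b\|\varphi\|$.

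The coefficients of a polynomial of degree $O(n)$ are at most $b^n$ times its $L^2$ norm on a fixed interval or square. This follows by expanding in Legendre polynomials. Hence the monomials above are independent, and the coefficients of $\varphi$ are at most $b^n\|\varphi\|$.

Let $\|\varphi\|=1$, and let $F$ be as in (12). On $[-1,1]^2$, $F$ differs from its Taylor polynomial of degree $2n$ by at most $b^n/(2n)!$. By (12), the coefficients of that polynomial are at most $b^n\big(\|W^\dagger\varphi\|+1/(2n)!\big)$.

The coefficient of $\xi_1^m\xi_2^j$ has modulus $|\langle\bar\varphi a_1^ma_2^j\rangle|/(m!\,j!)$. For $n\geq 2y$, all monomials of $\mathcal P_n$ have degree at most $2n$. Expanding the second factor in $\langle\bar\varphi\varphi\rangle$ therefore gives

$$
1\le b^n\,n!\,\Big(\|W^\dagger\varphi\|+\frac1{(2n)!}\Big).
$$

Since $b^nn!/(2n)!\to0$, we obtain $\|W^\dagger\varphi\|\ge b^{-n}/n!$ on the unit sphere of $\mathcal P_n$, with a new $b$. The min–max principle completes the proof. ∎

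## Appendix B: Weights of the pair configurations

We prove (19) for $\nu=L+h$. Subscripts such as $\le\ell$ denote restriction to the indicated levels. Note that $d\ne d'$ in (18), because $x$ and $y$ are not both even.

For a band near $U+2\mathbb Z$ we have $\lambda=1+O(t)$. Equation (15) then gives $\|u_{>0}\|=O(t^h)$, which suffices.

For all other bands $\varepsilon=O(t)$. By condition 1, the block $C_{\le\ell}$ has a uniformly bounded inverse for each low level $\ell$. Put $w=\Lambda u$, so that $\|w_{>\ell}\|\le t^{\ell+h}$. Consider separately the rows of (15) up to level $\ell$ and the rows above it. For a constant $b\ge\|C_{\le\ell}^{-1}\|$ they give

$$
\begin{aligned}
t^\ell\|u_{\le\ell}\|\le\|w_{\le\ell}\|&\le b\big(|\lambda|t^{-\ell}\|u_{\le\ell}\|+t^{\ell+h}\big),\\
|\lambda|\,\|u_{>\ell}\|&\le b\,t^{\ell+h}\|w\| .
\end{aligned}
$$

There are two alternatives.

(a) If $|\lambda|\le t^{2\ell}/(2b)$, the first line gives $\|u_{\le\ell}\|=O(t^h)$.

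(b) Otherwise the first line gives $\|w\|=O(|\lambda|t^{-\ell})$, and the second gives $\|u_{>\ell}\|=O(t^h)$.

### 1. Different levels

Let $|d|<|d'|$ in (18). Then $\ell=|d|$ is low, and either alternative gives (19). This covers all pairs when $L$ is odd, because $|d|+|d'|$ is then odd.

### 2. Equal levels

Let $|d|=|d'|=\ell$. Then $L$ is even, $h=2$ and $\ell\geq1$. The level $L/2$ does not occur in $I_N$, since $\nu>L$. So $\ell$ is low. We may assume $\|u_\ell\|>t$, since otherwise (19) is immediate.

If $I_N$ has levels below $\ell$, apply the two alternatives at level $\ell-2$. Case (b) gives $\|u_\ell\|=O(t^2)$, and we are done. In case (a), the matrix $C_{<\ell}-\lambda\Lambda_{<\ell}^{-2}$ has a bounded inverse, so we can eliminate $w_{<\ell}$. Whether or not lower levels are present, the rows of level $\ell$ become

$$
\lambda t^{-2\ell}u_\ell=Z_\ell\,u_\ell+O(t^2),
$$

where $Z_\ell$ is the bounded Schur complement of $C_{\ell\ell}$ with respect to that matrix.

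Since $\|u_\ell\|>t$, it follows that $\lambda=O(t^{2\ell})$. Then $\varepsilon=O(t^2)$ and $\lambda\Lambda_{<\ell}^{-2}=O(t^4)$. Consequently $Z_\ell=\operatorname{diag}(c_d^2\tau_d)+O(t^2)$, and

$$
(\lambda t^{-2\ell}-c_d^2\tau_d)\,u_d=O(t^2)\qquad\text{for }|d|=\ell .
$$

By condition 2, at most one of the prefactors can be small. All other components of $u_\ell$ are $O(t^2)$, which proves (19). ∎

## Appendix C: Absence of flat bands

For a Hilbert–Schmidt operator $A$ with eigenvalues $\alpha_j$, the regularized determinant is $\det_2(1+A)=\prod_j(1+\alpha_j)e^{-\alpha_j}$. It is holomorphic in $A$ and vanishes exactly when $1+A$ is not invertible [11]. Define

$$
\mathcal A=\{(E,U)\in(\mathbb C\setminus\mathbb Z)\times\mathbb C:\ {\det}_2(1+UG(E,k))=0\ \text{for all real }k\}.
$$

Every flat band gives a real point of $\mathcal A$, so it suffices to show that $\mathcal A$ is countable.

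Common zeros of holomorphic functions form an analytic set, and $\mathcal A$ has no point with $U=0$. Thus $\mathcal A$ is the union of a discrete set and a closed complex curve $\mathcal A_1$, possibly empty [12]. Suppose that $\mathcal A_1$ is not empty.

For fixed $E$, the zeros in $U$ are discrete. By the Weierstrass preparation theorem, the projection of $\mathcal A_1$ to the $E$-plane is locally a finite branched covering. In particular, it is open. Since $\mathcal A$ is invariant under complex conjugation, $\mathcal A_1$ contains a point $(E_0,U_0)$ with $\operatorname{Im}E_0>0$.

### 1. An eigenvalue problem for the coupling

Let $\operatorname{Im}E>0$, and let $H_Q$ be the compression of $D+\mathcal T$ in (4) to the range of $1-P$. We have $G=P(D+\mathcal T-E)^{-1}P$ and $P\mathcal TP=0$. The Schur complement formula gives, on $\mathcal H_0$,

$$
-G(E,k)^{-1}=E-D+\Sigma(E,k),\qquad \Sigma=P\mathcal T(H_Q-E)^{-1}\mathcal TP . \tag{C1}
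$$

The zeros of the determinant in $U$ are the eigenvalues of this operator. On $\mathcal H_0$ the operator $D$ has simple spectrum $2\mathbb Z$, and $\|\Sigma\|\le64t^2/\operatorname{Im}E$. Moreover $\Sigma$ is compact, since it maps boundedly into the domain of $D$.

### 2. Continuation to large imaginary energy

We lift the ray $E=E_0+i\eta$, $\eta\ge0$, to a continuous path $(E,U(\eta))$ in $\mathcal A_1$. This is possible locally. We must show that $U(\eta)$ stays bounded on bounded intervals of $\eta$.

Fix one value of $k$. Equation (C1) gives $|\operatorname{Im}(U-E)|\le\|\Sigma\|$. Next consider the lines $\operatorname{Re}U=\operatorname{Re}E_0+j$ with odd $j$. On them, $(E-D-U)^{-1}$ has norm at most $1$. It tends strongly to zero as $|j|\to\infty$, uniformly along the line.

Since $\Sigma$ is compact and norm continuous in $\eta$, it follows that $\|(E-D-U)^{-1}\Sigma\|<1$ for large $|j|$, uniformly for bounded $\eta$. These lines therefore contain no eigenvalue, and $U(\eta)$ cannot cross them.

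At a finite endpoint of a lift, the cluster set of $U(\eta)$ is thus nonempty and connected. It lies in a discrete set, so it is a single point. That point belongs to $\mathcal A_1$, and the lift continues. Hence the lift exists for all $\eta\geq0$.

### 3. The contradiction

For $\operatorname{Im}E>128t^2$ we have $\|\Sigma\|<\frac12$. The spectrum of (C1) then consists of simple eigenvalues $U_z(E,k)$, $z\in\mathbb Z$. There is one in each disc $|U-E+2z|<\frac12$, and it is holomorphic in $E$.

The curve $\mathcal A_1$ reaches this region, and its projection is open. So for some $z$, $U_z(E,k)$ is independent of $k$ on an open set of $E$. By analyticity this holds on the whole half-plane $\operatorname{Im}E>128t^2$.

The ladder symmetry gives $U_{z+1}(E+2,k)=U_z(E,k)$. Therefore all the $U_z$ are independent of $k$, and so is

$$
{\det}_2(1+UG(E,k))=\prod_z(1-U/U_z)\,e^{U/U_z}.
$$

By analytic continuation, the determinant is independent of $k$ for all $E\notin\mathbb Z$ and all $U$. Then every band is flat for every real $U\neq0$, which contradicts Theorem 2. Hence $\mathcal A_1$ is empty and $\mathcal A$ is countable. ∎
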